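\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[totalwidth=17cm,totalheight=24cm]{geometry}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\St}{\tilde{S}}
\newcommand{\ft}{\tilde{f}}
\newcommand{\dr}{\partial}
\DeclareMathOperator{\area}{Area}
\DeclareMathOperator{\fix}{Fix}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{df}[prop]{Definition}

\newenvironment{announce}[1]{\par\medskip\noindent{\bf Lemma #1.}\it}{\par\medskip}

\begin{document}

\title{Cone angles and spheres in hyperbolic cone-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $M$ be a closed hyperbolic cone 3-manifold, singular along a link, with
cone angles at most $2\pi$. We prove that every essential sphere crosses a
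total singular curvature larger than $4\pi$, and that so does some leaf of
every sweep-out by spheres. For doubles of hyperideal polyhedra and of convex
cores these are the classical inequalities on dihedral angles, which therefore
hold without any symmetry. As another consequence, the cone angle along a knot
with $b$ bridges is less than $2\pi(1-1/b)$.

These results follow from a Gauss--Bonnet bound on least areas and min-max
areas, valid in every genus. The bound rests on a sharp isoperimetric
inequality for curves which turn around a singular line.

\bigskip
\begin{center}{\bf R\'esum\'e}\end{center}

Soit $M$ une vari\'et\'e conique hyperbolique ferm\'ee de dimension 3,
singuli\`ere le long d'un entrelacs, d'angles coniques au plus $2\pi$. Toute
sph\`ere essentielle, ainsi qu'une feuille au moins de tout balayage par des
sph\`eres, rencontre une courbure singuli\`ere totale sup\'erieure \`a $4\pi$.
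Cela r\'esulte d'une in\'egalit\'e de Gauss--Bonnet, qui repose sur une
in\'egalit\'e isop\'erim\'etrique optimale pour les courbes tournant autour
d'une droite singuli\`ere.
\end{abstract}

\tableofcontents

\paragraph{Cone-manifolds}

Throughout, $M$ is a closed, connected, oriented 3-manifold and
$\Sigma\subset M$ is a non-empty link, with components $\Sigma_i$. A {\bf
hyperbolic cone metric} $g$ on $(M,\Sigma)$ is a hyperbolic metric on
$M\setminus\Sigma$ which, near each point of $\Sigma_i$, has the form
$$ dr^2+\sinh^2 r\,d\theta^2+\cosh^2 r\,dz^2~,\qquad \theta\in\R/\alpha_i\Z~. $$
We assume that the cone angles $\alpha_i$ lie in $(0,2\pi]$, and we call
$\kappa_i:=2\pi-\alpha_i$ the {\bf curvature} of $\Sigma_i$. The problem
studied here is to find which cone angles the topology of $(M,\Sigma)$ allows.

\paragraph{Dihedral angles and cone angles}

For several kinds of convex polyhedra, the corresponding problem is solved by
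a list of linear inequalities. This was shown by Andreev \cite{And} for
non-obtuse polyhedra, by Rivin \cite{Riv} for ideal ones, by Bao and Bonahon
\cite{BB} for hyperideal ones, and by Schlenker \cite{Sch} for hyperideal
polyhedra in 3-manifolds. Bonahon and Otal \cite{BO} did the same for convex
cores. In each case the main condition is that the exterior angles met by the
boundary of an essential disk add up to more than $2\pi$. Its necessity is a
consequence of convexity, and reflects the CAT(1) property of the dual metric
\cite{HR}.

These objects are special cone-manifolds. As explained in the last section of
\cite{Sch}, two copies of a truncated strictly hyperideal manifold can be
glued into a convex core bent along closed curves. Doubling that core gives a
hyperbolic cone metric, whose angles may be anywhere in $(0,2\pi)$. A disk
doubles to a sphere, and the main condition says that this sphere crosses a
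total curvature larger than $4\pi$.

Much less is known without the mirror. Hodgson and Kerckhoff \cite{HK} proved
local rigidity for all angles up to $2\pi$. Kojima \cite{Koj} proved that a
cone metric with angles at most $\pi$ can be deformed to the complete metric
on $M\setminus\Sigma$ by decreasing its angles, and that it is determined by
them. Beyond $\pi$ this deformation can break down, as Yoshida showed
\cite{Yos}. On the other hand, Souto \cite{Sou} found on every $M$ cone
metrics with angles arbitrarily close to $2\pi$. So a restriction on the
angles has to involve the position of $\Sigma$.

\paragraph{Spheres}

We show that the inequality for convex polyhedra holds for all cone metrics.

\begin{df}
Let $S$ be a closed, connected, oriented surface, and let $f:S\to M$ be a
smooth map transverse to $\Sigma$. We set
$$ \kappa(f):=\sum_i\kappa_i\,\#f^{-1}(\Sigma_i)~,\qquad
   A(f):=\kappa(f)-2\pi\chi(S)~. $$
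If $f$ is an inclusion we write $\kappa(S)$ and $A(S)$.
\end{df}

When $S$ is totally geodesic and orthogonal to $\Sigma$, its area is $A(S)$.

\begin{df}
Consider a Heegaard splitting of $M$, with spines disjoint from $\Sigma$. A
{\bf sweep-out} is an identification of the complement of the spines with
$S\times(0,1)$, coming from the splitting, such that the second coordinate
restricts to a Morse function on $\Sigma$ with distinct critical values. Its
{\bf leaves} are those surfaces $S\times\{t\}$ which are transverse to
$\Sigma$.
\end{df}

\begin{thm}\label{tm:spheres}
Let $g$ be a hyperbolic cone metric on $(M,\Sigma)$.
\begin{enumerate}
\item If $f:S^2\to M$ is transverse to $\Sigma$ and is not null-homotopic,
  then $\kappa(f)>4\pi$.
\item If $S$ is an embedded sphere meeting $\Sigma$ transversely in at least
  three points, and if $\pi_1(S\setminus\Sigma)\to\pi_1(M\setminus\Sigma)$ is
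  injective, then $\kappa(S)>4\pi$.
\item If $M=S^3$, every sweep-out by spheres has a leaf $S$ with
  $\kappa(S)>4\pi$.
\end{enumerate}
\end{thm}

A knot with $b$ bridges has a sweep-out whose leaves meet it in at most $2b$
points. Point (3) thus gives:

\begin{cor}
The cone angle of a hyperbolic cone metric on $S^3$, singular along a knot of
bridge number $b$, is less than $2\pi(1-1/b)$.
\end{cor}

\paragraph{Surfaces of any genus}

Theorem \ref{tm:spheres} comes from area estimates.

\begin{thm}\label{tm:area}
Let $g$ be a hyperbolic cone metric on $(M,\Sigma)$.
\begin{enumerate}
\item Let $f:S\to M$ be transverse to $\Sigma$. The infimum of the areas of
  the Lipschitz maps homotopic to $f$ is at most $\max(A(f),0)$.
\item If $M\setminus\Sigma$ contains an embedded closed hyperbolic ball of
  radius $R>0$, then every sweep-out has a leaf $S$ with
  $A(S)\geq 2\pi(\cosh R-1)$.
\end{enumerate}
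\end{thm}

Point (2) extends to cone-manifolds the known relation between Heegaard genus
and embedded balls, see \cite{BCW}. It also shows that, when the angles
approach the bound in theorem \ref{tm:spheres} (3), the largest ball in
$M\setminus\Sigma$ shrinks to a point.

\paragraph{Doubles}

For the topological types obtained by doubling, we get a complete list of the
cone angles. No symmetry of the metric is assumed in condition (1) below.

\begin{thm}\label{tm:doubles}
Let $M$ be the double of a compact, connected, oriented 3-manifold $Q$, let
$\Sigma\subset\dr Q$, and give each $\Sigma_i$ a weight $w_i\in(0,\pi)$. The
following are equivalent.
\begin{enumerate}
\item $(M,\Sigma)$ has a hyperbolic cone metric with angles $2\pi-2w_i$.
\item $M\setminus\Sigma$ has a complete hyperbolic metric of finite volume,
  and $\sum_i w_i\,\#(\dr D\cap\Sigma_i)>2\pi$ for each essential disk
  $D\subset Q$ transverse to $\Sigma$.
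\item $Q$ is homeomorphic to the convex core of a convex co-compact hyperbolic
  manifold, with bending lamination $\sum_i w_i\Sigma_i$.
\end{enumerate}
\end{thm}

In particular, on the links obtained from strictly hyperideal manifolds,
non-symmetric cone metrics could not produce any angles besides those found in
\cite{BB,Sch}. The theorem also shows that the constant $4\pi$ in theorem
\ref{tm:spheres} (1) is optimal.

\paragraph{What remains open}

We do not decide whether a cone metric with angles at most $2\pi$ is
determined by those angles. For compact convex polyhedra, a proof of the
analogous statement is given in a recent preprint of Li and Xiang \cite{LX}.
Nor do we claim that our inequalities are sufficient outside the setting of
theorem \ref{tm:doubles}.

\paragraph{Outline of the proof}

A surface of least area in $M$ may cross $\Sigma$ much more often than the
surface we start from. To prevent this we work, equivariantly, in a CAT(0)
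branched cover $Y$, described in section 1. This device is related to the
shrinkwrapping of Calegari and Gabai \cite{CG} and of Soma \cite{Som}.

The Gauss--Bonnet formula gives the expected bound if the surface has angle at
least $\alpha_i$ where it meets $\Sigma_i$. For $\alpha_i\leq\pi$ any cone
winding around $\Sigma_i$ has this property. For $\alpha_i>\pi$ it fails,
because a cone can do all its turning very close to the direction of
$\Sigma_i$, at almost no cost. The main point, in section 2, is that one can
slide the apex along $\Sigma_i$ until the angle is at least a convex
combination of $\alpha_i$ and $2\pi$. This gives an isoperimetric inequality.
In the statement, $\beta(\gamma)=\alpha_i$ for a non-trivial rotation about a
lift of $\Sigma_i$, and $\beta(1)=2\pi$.

\begin{announce}{\ref{lm:isop}, short form}
Let $\gamma$ be a deck transformation of $Y$ with a fixed point. Let $c$ be a
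$\gamma$-periodic curve, parametrized by arclength, with period $L$. Then
$\gamma$ fixes a point $o$ for which $r:=d(o,c)$ satisfies
$\int_0^Lr\sqrt{1-r'^2}\leq L^2/\beta(\gamma)$.
\end{announce}

In section 3 we replace the metric of $Y$ by smooth approximations, and we
realize least areas and min-max areas, up to a small error, by harmonic maps
which are almost conformal. The method is that of Schoen and Yau \cite{SY}
and, for families, of Colding and Minicozzi \cite{CM} and of Hass, Thompson
and Thurston \cite{HTT}. Section 4 lets the errors tend to zero.

\begin{announce}{\ref{lm:compact}, short form}
If the energies and the areas of such a sequence of harmonic maps have the
same limit $W>0$, then $W\leq A(f)$.
\end{announce}

The limit surface has curvature at most $-1$, as in the work of Mese
\cite{Mes}, and lemma \ref{lm:isop} controls its angles. The theorems are
deduced in sections 5 and 6.


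\section{Branched covers}

\paragraph{Smoothing}

Fix an integer $n\geq4$ such that $n\alpha_i\geq2\pi$ for all $i$. Let $\cO$
be the orbifold with underlying space $M$ and with isotropy $\Z/n\Z$ along
$\Sigma$. In a uniformizing chart along $\Sigma_i$,
$$ g=dr^2+c^2\sinh^2r\,d\theta^2+\cosh^2r\,dz^2~,\qquad
   \theta\in\R/2\pi\Z~,\qquad c:=\frac{n\alpha_i}{2\pi}\geq1~, $$
and we take $(r\cos\theta,r\sin\theta,z)$ as smooth coordinates. The next
statement is a variant of the smoothing of Gromov and Thurston \cite{GT}.

\begin{prop}\label{pr:smooth}
For small $\eta>0$ there are smooth metrics $g_\eta$ on $\cO$ and smooth maps
$\psi_\eta:\cO\to\cO$ such that, as $\eta\to0$:
\begin{enumerate}
\item the sectional curvature of $g_\eta$ is at most $-1+o(1)$;
\item $g_\eta\leq g$, and $g_\eta\to g$ uniformly on compact subsets of
  $M\setminus\Sigma$;
\item $\psi_\eta$ is $(1+o(1))$-Lipschitz from $g_\eta$ to $g$, and is joined
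  to the identity by a homotopy with tracks of length $o(1)$.
\end{enumerate}
\end{prop}

\begin{proof}
Choose $\epsilon$ such that the tubes $\{r\leq\epsilon\}$ are embedded and
disjoint. Let $b_\eta\geq0$ be a smooth function of integral $1$ supported in
$[\eta,2\eta]$, and put
$$ a(r):=\sinh r+(c-1)\int_0^r\sinh(r-s)\,b_\eta(s)\,ds~. $$
The metric $dr^2+a^2d\theta^2+\cosh^2r\,dz^2$ is smooth. Its curvature
operator is diagonal, with entries $-a''/a$, $-1$ and $-(a'/a)\tanh r$. All
three are at most $-1$, because
$$ a''-a=(c-1)b_\eta\geq0~,\qquad
   (a'\sinh r-a\cosh r)'=(c-1)b_\eta\sinh r\geq0~. $$
Moreover $a\leq c\sinh r$, and $a\to c\sinh r$ smoothly on compact subsets of
$(0,\epsilon]$. We define $g_\eta$ by passing from $a$ to $c\sinh r$ with a
fixed cut-off function on $[\epsilon/2,\epsilon]$. This gives (1) and (2).

For (3), note that $a(r)\geq c\sinh(r-2\eta)$ when $r\geq2\eta$. Let
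$\psi_\eta$ preserve $\theta$ and $z$, and replace $r$ by a smooth function
$r_\eta=r+o(1)$ with $0\leq r_\eta'\leq1+o(1)$, such that
$0\leq r_\eta\leq\max(r-2\eta,0)$ on $[0,\epsilon/2]$ and $r_\eta=r$ near
$\epsilon$.
\end{proof}

\paragraph{The space $Y$}

A non-positively curved orbifold is developable \cite[III.$\mathcal G$]{BH}.
So $\cO=Y/\Gamma$, where $(Y,g_\eta)$ is a Hadamard manifold on which $\Gamma$
acts properly and co-compactly. By proposition \ref{pr:smooth}, the distances
$d_\eta$ and $d$ of $g_\eta$ and $g$ on $Y$ satisfy
\begin{equation}\label{eq:dist}
d_\eta\leq d\leq(1+o(1))\,d_\eta+o(1)~.
\end{equation}
Hence $(Y,d)$ is CAT(0). The components of the inverse image of $\Sigma$ are
complete geodesics, which we call the {\bf axes}. A non-trivial element of
$\Gamma$ with a fixed point is a rotation, whose fixed set is one axis. If this
axis lies over $\Sigma_i$, the total angle around it is $n\alpha_i$, and the
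angle of the rotation is $k\alpha_i$ with $0<k<n$.

\begin{df}
For such a rotation $\gamma$ we set $\beta(\gamma):=\alpha_i$. For the
identity we set $\beta(1):=2\pi$.
\end{df}

Since the action is proper and co-compact, there is a constant $\mu>0$ such
that:
\begin{equation}\label{eq:mu}
\mbox{for each $y\in Y$, the elements $\gamma\in\Gamma$ with
$d(y,\gamma y)<\mu$ have a common fixed point.}
\end{equation}

\paragraph{Equivariant surfaces}

Let $f:S\to M$ be transverse to $\Sigma$. Let $S_n$ be the orbifold obtained
from $S$ by putting a cone point of order $n$ at each point of
$f^{-1}(\Sigma)$. Then $f$ induces a morphism $\rho:\pi_1S_n\to\Gamma$. It is
injective on the isotropy groups, so the universal cover $\St$ of $S_n$ is a
surface, and $f$ lifts to a Lipschitz $\rho$-equivariant map $\ft:\St\to Y$.

We call $\cE$ the space of smooth $\rho$-equivariant maps from $\St$ to $Y$,
with the $C^\infty$ topology. Geodesic interpolation shows that any two
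equivariant maps are equivariantly homotopic, and that the homotopy is unique
up to homotopy. In particular each $u\in\cE$ descends to a Lipschitz map
$S\to M$ homotopic to $f$. We write $\area(u)$ and $\area_\eta(u)$ for the
area of this map with respect to $g$ and to $g_\eta$, and we put
$$ W(f):=\inf_{\cE}\area~,\qquad W_\eta(f):=\inf_{\cE}\area_\eta~,\qquad
   W_\eta(u_0,u_1):=\inf_{(u_t)}\max_t\area_\eta(u_t)~, $$
where the last infimum is over the paths from $u_0$ to $u_1$ in $\cE$. By
points (2) and (3) of proposition \ref{pr:smooth},
\begin{equation}\label{eq:W}
\lim_{\eta\to0}W_\eta(f)=W(f)~.
\end{equation}


\section{Curves around an axis}

\paragraph{Curves of directions}

The space of directions at a point of an axis over $\Sigma_i$ is the spherical
suspension of a circle of length $n\alpha_i$. Away from the two poles, which
are the directions of the axis, its metric is $d\phi^2+\cos^2\phi\,d\theta^2$.
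We call $\phi\in(-\pi/2,\pi/2)$ the latitude and $\theta\in\R/n\alpha_i\Z$ the
longitude.

\begin{prop}\label{pr:band}
Consider a Lipschitz arc which avoids the poles and whose two ends have the
same latitude. Suppose that its largest latitude is $\phi_0$, that its
smallest latitude is $-\phi_0$, and that a continuous lift of its longitude
changes by $\Theta$. Then its length is at least
$$ |\Theta|\cos\phi_0+2\pi(1-\cos\phi_0)~. $$
\end{prop}

\begin{proof}
Let $p:=\cos\phi_0/\cos\phi$. In the band $|\phi|\leq\phi_0$, the
Cauchy--Schwarz inequality gives
$$ \sqrt{d\phi^2+\cos^2\phi\,d\theta^2}\ \geq\
   \cos\phi_0\,|d\theta|+\sqrt{1-p^2}\,|d\phi|~. $$
By Clairaut's relation, equality holds along a great circle of the round
sphere tangent to the two sides of the band. Therefore
$2\int_{-\phi_0}^{\phi_0}\sqrt{1-p^2}\,d\phi=2\pi(1-\cos\phi_0)$. Our arc takes
almost every latitude in $(-\phi_0,\phi_0)$ at least twice, so the result
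follows by integration.
\end{proof}

\paragraph{Flat cones}

The integral in the conclusion of the next statement is twice the area of a
flat cone over a curve of length $L$.

\begin{prop}\label{pr:cone}
Let $0<\beta\leq2\pi$, and let $r:\R\to[0,\infty)$ be $1$-Lipschitz and
$L$-periodic. Suppose either that $r$ vanishes somewhere, or that
$\int_0^L\sqrt{1-r'^2}/r\geq\beta$. Then
$$ \int_0^Lr\sqrt{1-r'^2}\leq\frac{L^2}{\beta}~. $$
\end{prop}

\begin{proof}
Call $I$ the last integral. In the first case we can assume that
$r(0)=r(L)=0$. Wirtinger's inequality gives
$$ 2I\leq\frac{\pi}{L}\int_0^Lr^2+\frac{L}{\pi}\int_0^L(1-r'^2)
   \leq\frac{L^2}{\pi}\leq\frac{2L^2}{\beta}~. $$

In the second case, add a non-negative constant to $r$ so that
$\int_0^L\sqrt{1-r'^2}/r=\beta$. This does not decrease $I$. The plane curve
with polar coordinates $(r,\vartheta)$, where
$\vartheta'=(2\pi/\beta)\sqrt{1-r'^2}/r$, is then closed. Its speed is at most
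$2\pi/\beta$, and the algebraic area it encloses is $\pi I/\beta$. The
Euclidean isoperimetric inequality reads $4\pi^2I/\beta\leq(2\pi L/\beta)^2$,
as required.
\end{proof}

\paragraph{The choice of the apex}

\begin{lemma}\label{lm:isop}
Let $\gamma\in\Gamma$ have a fixed point, and let $c:\R\to Y$ be a Lipschitz
curve with $c(t+2\pi)=\gamma c(t)$. Let $v$ be a bounded, measurable,
$2\pi$-periodic function which is at least the speed of $c$, and let
$L:=\int_0^{2\pi}v$. For $o\in\fix(\gamma)$, put
$$ r_o(t):=d(o,c(t))~,\qquad I(o):=\int_0^{2\pi}r_o\sqrt{v^2-r_o'^2}\,dt~. $$
Then $I$ is upper semi-continuous, and $I(o)\leq L^2/\beta(\gamma)$ for some
$o\in\fix(\gamma)$.
\end{lemma}

\begin{proof}
If $o_k\to o$, then $r_{o_k}\to r_o$ uniformly and $r_{o_k}'\to r_o'$ weakly.
The integrand is concave in $r_o'$, which gives the semi-continuity.

The point $o$ will depend on $c$ only. So we can replace $v$ by $v+\epsilon$,
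and let $\epsilon\to0$ at the end. After a change of parameter we then have
$v=1$, and the period is $L$. If $c$ meets $\fix(\gamma)$, which is always so
for $\gamma=1$, we take $o$ on $c$ and apply the first case of proposition
\ref{pr:cone}.

Suppose now that $\gamma$ is a rotation about an axis $\ell$ over $\Sigma_i$,
and that $c$ avoids $\ell$. Orient $\ell$. For $o\in\ell$, let $\omega_o(t)$
be the direction at $o$ of the segment $[o,c(t)]$. A geodesic which starts
along $\ell$ cannot leave it, since the only direction at angle $\pi$ from one
pole is the other pole. So $\omega_o(t)$ is never a pole. Let $\phi_o(t)$ be
its latitude, a periodic function of $t$.

The angles between $[o,c(t)]$ and the two halves of $\ell$ are
$\pi/2\pm\phi_o(t)$. Both are upper semi-continuous in $(o,t)$, by
\cite[II.3.3]{BH}, so $\phi_o(t)$ is continuous in $(o,t)$. By comparison, it
tends uniformly to $-\pi/2$ when $o$ goes to the positive end of $\ell$, and
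to $\pi/2$ at the negative end. We can therefore choose $o$ such that
$$ \max\phi_o+\min\phi_o=0~. $$

Over one period, the longitude of $\omega_o$ changes by an element of
$k\alpha_i+n\alpha_i\Z$, where $0<k<n$. This change is at least $\alpha_i$ in
absolute value. Since $\alpha_i\leq2\pi$, proposition \ref{pr:band} shows that
one period of $\omega_o$ has length at least $\alpha_i$.

Finally, the map from the CAT(0) space $Y$ to its tangent cone at $o$ is
$1$-Lipschitz. So $r_o'^2+r_o^2|\omega_o'|^2\leq1$ almost everywhere, and
$\int_0^L\sqrt{1-r_o'^2}/r_o\geq\alpha_i$. The second case of proposition
\ref{pr:cone} applies.
\end{proof}


\section{Harmonic maps}

In this section $f$ and $\eta$ are fixed, and $Y$ carries the metric $g_\eta$.

\paragraph{Energy and area}

Given a metric on $S_n$ and $u\in\cE$, we write $\lambda:=|du|^2/2$ for the
energy density, $J$ for the absolute value of the Jacobian, and
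$E(u):=\int_{S_n}\lambda$. Then $J\leq\lambda$, and the operator norm of $du$
is given by
\begin{equation}\label{eq:norm}
\|du\|^2=\lambda+\sqrt{\lambda^2-J^2}~.
\end{equation}
The energy depends only on the conformal class of the metric, and it is convex
along geodesic homotopies.

We say that $\rho$ is {\bf elementary} if its image is finite or virtually
cyclic. The image then preserves a point or a geodesic of $Y$. If $\rho$ is
not elementary, then $S_n$ is hyperbolic, and the image of $\rho$ preserves no
geodesic and no point at infinity. In this case, for each conformal class,
$\cE$ contains a unique harmonic map. It minimizes the energy, and it depends
continuously on the conformal class \cite{ES,Har,Lab,EL}. (One applies these
results to a torsion-free normal subgroup of finite index in $\pi_1S_n$.
Uniqueness then gives the equivariance under the whole group.)

\begin{lemma}\label{lm:harmonic}
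Let $u_0,u_1\in\cE$, and let $m:=\max(\area_\eta(u_0),\area_\eta(u_1))$.
\begin{enumerate}
\item If $\rho$ is elementary, then $W(f)=0$ and $W_\eta(u_0,u_1)=m$.
\item Suppose that $\rho$ is not elementary. Let $w$ be either $W_\eta(f)$ or
  $W_\eta(u_0,u_1)$, and in the second case assume that $w>m$. For each
  $\epsilon>0$, there are a hyperbolic metric on $S_n$ and a harmonic map
  $v\in\cE$ such that $w\leq\area_\eta(v)\leq E(v)\leq w+\epsilon$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix a smooth metric $\sigma_0$ on $S_n$. For $u\in\cE$ and $\delta>0$, let
$\sigma(u):=u^*g_\eta+\delta\sigma_0$. For this metric the energy density of
$u$ is at most $1$. So the energy of $u$ is at most the area of $\sigma(u)$.
As $\delta\to0$, this area tends to $\area_\eta(u)$, uniformly on compact
subsets of $\cE$.

If $\rho$ is elementary, let $\Pi$ be the orthogonal projection on an
invariant point or geodesic. Then $\Pi\circ u_0$ has zero area, and its energy
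is at most that of $u_0$. We use the metric $\sigma(u_0)$ and the convexity of
the energy. This shows that the areas along the geodesic homotopy from $u_0$
to $\Pi\circ u_0$ are at most $\area_\eta(u_0)$. The same holds for $u_1$, and
$\Pi\circ u_0$ is joined to $\Pi\circ u_1$ by maps of zero area. This proves
(1).

For $w=W_\eta(f)$, take $u$ with area less than $w+\epsilon$ and take $\delta$
small. The harmonic map for the conformal class of $\sigma(u)$ has the
required property.

For $w=W_\eta(u_0,u_1)$, take a path $(u_t)$ with areas less than
$w+\epsilon$. Let $v_t$ be the harmonic map for the conformal class of
$\sigma(u_t)$. For small $\delta$ we have $E(v_t)\leq w+\epsilon$ for all $t$.
Also, by convexity of the energy, the geodesic homotopies from $u_0$ to $v_0$
and from $v_1$ to $u_1$ have areas less than $w$. Together with $(v_t)$ they
form a path from $u_0$ to $u_1$. So $\area_\eta(v_t)\geq w$ for some $t$.
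\end{proof}

\paragraph{The Bochner formula}

\begin{prop}\label{pr:bochner}
Let $u\in\cE$ be harmonic for a hyperbolic metric on $S_n$, and suppose that
$g_\eta$ has curvature at most $-k<0$. Then, for all $\delta>0$,
$$ \Delta\lambda\geq-2\lambda~,\qquad k\int_{S_n}J^2\leq E(u)~,\qquad
   \Delta\log(\lambda+\delta)\geq\frac{2kJ^2-2\lambda}{\lambda+\delta}~. $$
\end{prop}

\begin{proof}
The formula of Eells and Sampson \cite{ES} gives
$\Delta\lambda\geq|\nabla du|^2-2\lambda+2kJ^2$. The first inequality is
immediate, and the second follows by integration. Each component of
$\nabla du$ is a traceless symmetric $2\times2$ matrix, so its operator norm
is its Euclidean norm divided by $\sqrt2$. Hence
$|\nabla\lambda|^2\leq\lambda|\nabla du|^2$, which yields the third
inequality.
\end{proof}


\section{Compactness}

The whole section is devoted to the following statement.

\begin{lemma}\label{lm:compact}
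Let $\eta_j\to0$, let $\sigma_j$ be hyperbolic metrics on $S_n$, and let
$u_j\in\cE$ be harmonic from $\sigma_j$ to $g_{\eta_j}$. Suppose that $E(u_j)$
and $\area_{\eta_j}(u_j)$ have the same finite limit $W$.
\begin{enumerate}
\item If $W=0$, then $\rho$ is not injective.
\item If $W>0$, then $W\leq A(f)$.
\end{enumerate}
\end{lemma}

We will pass to subsequences without changing notation.

\paragraph{The limit surface}

By Mumford's compactness theorem, $(S_n,\sigma_j)$ converges to a complete
hyperbolic orbifold $(Z,\sigma)$ of the same area, in the following sense.
There is a family, possibly empty, of disjoint simple closed geodesics of
$\sigma_j$, which avoid the cone points and whose lengths tend to $0$. We call
them the {\bf necks}. Their complement is identified with $Z$ in such a way
that $\sigma_j\to\sigma$ smoothly on compact subsets. Each neck gives two
cusps of $Z$. The connected components of $Z$ will be called the {\bf pieces}.

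Let $\lambda_j$ and $J_j$ be the energy density and the Jacobian of $u_j$. The
$\lambda_j$ are bounded in $L^1$ and satisfy $\Delta\lambda_j\geq-2\lambda_j$.
By the mean value and Caccioppoli inequalities, they are locally bounded in
$L^\infty$ and in $H^1$. So they converge, in $L^1_{\rm loc}$ and almost
everywhere, to a locally bounded function $\lambda$ on $Z$. Since
$\int(\lambda_j-J_j)\to0$, the $J_j$ have the same limit. By (\ref{eq:norm}),
so do the $\|du_j\|^2$.

We put $h:=\lambda\sigma$. By proposition \ref{pr:bochner} the $J_j$ are
bounded in $L^2$, so a set of small $\sigma_j$-area contributes little to
$\int J_j$. No area is therefore lost in the cusps:
\begin{equation}\label{eq:noloss}
\area(Z,h)=W~.
\end{equation}

The last inequality of proposition \ref{pr:bochner} gives, in the sense of
distributions,
$$ \Delta\log(\lambda+\delta)\geq\frac{2\lambda^2-2\lambda}{\lambda+\delta}
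   \geq-2~. $$
Let $\delta\to0$, and recall that a decreasing limit of subharmonic functions
is either locally integrable or identically $-\infty$. So each piece is of one
of two kinds.
\begin{itemize}
\item On a {\bf collapsed} piece, $\lambda=0$ almost everywhere.
\item On any other piece, $\log\lambda\in L^1_{\rm loc}$ and
  $\Delta\log\lambda\geq2\lambda-2$. In other words, $h$ has curvature at most
  $-1$ in the weak sense.
\end{itemize}

On a collapsed piece $\lambda_j\to0$ locally uniformly, by the mean value
inequality. Apply (\ref{eq:dist}) and (\ref{eq:mu}) to a finite set of loops
generating its fundamental group. For large $j$ we find that
\begin{equation}\label{eq:collapsed}
\mbox{the image by $\rho$ of the fundamental group of a collapsed piece fixes
a point of $Y$.}
\end{equation}
This image is finite, while the fundamental group of a piece is infinite and
injects in $\pi_1S_n$. If $W=0$ all pieces are collapsed, so point (1) of
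lemma \ref{lm:compact} is proved.

\paragraph{The ends}

Let $Z'$ be a piece which is not collapsed, and let $Z'_0$ be the surface
obtained by removing its cone points. Each end of $Z'_0$, whether it comes
from a cone point or from a cusp, has conformal coordinates
$(s,t)\in(-\infty,0]\times\R/2\pi\Z$. On this end we write
$$ h=\Lambda\,(ds^2+dt^2)~,\qquad
   a(s):=\int_{-\infty}^s\int_0^{2\pi}\Lambda~. $$

\begin{prop}\label{pr:growth}
For large $j$, the image by $\rho$ of the loop around the end is conjugate to
a fixed element $\gamma\in\Gamma$, which has a fixed point. Moreover
$a(s)\leq a(0)\,e^{\beta(\gamma)s/\pi}$ for all $s\leq0$.
\end{prop}

\begin{proof}
On the universal cover of the end, $u_j$ defines a map such that
$u_j(s,t+2\pi)=\gamma_ju_j(s,t)$, with $\gamma_j\in\Gamma$. We compose it with
an element of $\Gamma$ so that $u_j(0,0)$ stays in a compact set. These maps
are locally uniformly Lipschitz, so they converge locally uniformly to a map
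$u$ with values in $(Y,d)$. Since the action is proper, we can assume that
$\gamma_j=\gamma$ for all $j$.

For $o\in Y$, let $r_o:=d(o,u)$. The function $d_{\eta_j}(o,\cdot)$ is
$1$-Lipschitz for $g_{\eta_j}$, and the Hessian of its square is at least
$2g_{\eta_j}$. We compose it with the harmonic map $u_j$ and take the limit,
using (\ref{eq:dist}). This gives
\begin{equation}\label{eq:ro}
(\dr_sr_o)^2+(\dr_tr_o)^2\leq\Lambda~,\qquad
(\dr_s^2+\dr_t^2)(r_o^2)\geq4\Lambda~,
\end{equation}
the first almost everywhere, the second as distributions. Apply the first
inequality to a countable dense set of points $o$. It shows that, for almost
all $s$, the curve $u(s,\cdot)$ has speed at most $\sqrt\Lambda$. Moreover
$L(s):=\int_0^{2\pi}\sqrt\Lambda\,dt$ satisfies
\begin{equation}\label{eq:L}
L(s)^2\leq2\pi a'(s)~.
\end{equation}
Since $a'$ is integrable, one of these curves has length less than $\mu$ over
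a period. By (\ref{eq:mu}), $\gamma$ has a fixed point.

Now let $o\in\fix(\gamma)$. Then $r_o$ is periodic in $t$, and we put
$D(s):=\int_0^{2\pi}r_o^2\,dt$. By (\ref{eq:ro}),
$$ |(\sqrt D)'|\leq\sqrt{a'}~,\qquad D''\geq4a'~. $$
The first inequality implies that $D(s)=o(|s|)$ as $s\to-\infty$. Since $D$ is
convex, $D'$ tends to $0$ there, and the second inequality gives $D'\geq4a$.
Using (\ref{eq:ro}) again, we obtain for almost all $s$:
$$ 2a(s)\leq\int_0^{2\pi}r_o\,\dr_sr_o\,dt
   \leq\int_0^{2\pi}r_o\sqrt{\Lambda-(\dr_tr_o)^2}\,dt~. $$

The last integral is the number $I(o)$ of lemma \ref{lm:isop}, for
$c=u(s,\cdot)$ and $v=\sqrt\Lambda$. For almost all $s$, the inequality
$2a(s)\leq I(o)$ holds on a countable dense subset of $\fix(\gamma)$. By upper
semi-continuity it then holds on all of $\fix(\gamma)$. Lemma \ref{lm:isop}
and (\ref{eq:L}) now give
$$ 2a(s)\leq\frac{L(s)^2}{\beta(\gamma)}\leq\frac{2\pi}{\beta(\gamma)}\,a'(s)~, $$
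and it remains to integrate.
\end{proof}

We write $\beta_x$ for the number $\beta(\gamma)$ attached in this way to an
end $x$. If $x$ comes from a cone point over $\Sigma_i$, then
$\beta_x=\alpha_i$.

\paragraph{The Gauss--Bonnet inequality}

Let $R\subset S$ be a subsurface bounded by necks. We define $A(R)$ as the sum
of the curvatures $\kappa_i$ over the cone points in $R$, minus
$2\pi\chi(R)$. Here $\chi$ is the Euler characteristic of the underlying
surface. This quantity is additive, and its sum over all pieces is $A(f)$.

\begin{prop}\label{pr:GB}
If the piece $Z'$ is not collapsed, then
$\area(Z',h)\leq A(Z')-\sum_x\beta_x$, where $x$ runs over the cusps of $Z'$.
\end{prop}

\begin{proof}
Choose a smooth conformal metric $h_0$ on $Z'_0$, equal to $ds^2+dt^2$ on each
end. Its curvature $K_0$ has integral $2\pi\chi(Z'_0)$. If we write
$h=e^{2\varphi}h_0$, the curvature bound on $h$ becomes
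\begin{equation}\label{eq:curv}
\Delta_{h_0}\varphi-K_0\geq e^{2\varphi}~.
\end{equation}

On an end $x$, let $m_x(s)$ be the mean of $\varphi(s,\cdot)$. By
(\ref{eq:curv}) it is a convex function. By Jensen's inequality and
proposition \ref{pr:growth},
$$ \int_{s-1}^sm_x\leq\frac12\log\frac{a(s)}{2\pi}
   \leq\frac{\beta_x}{2\pi}\,s+C~. $$
So the limit of $m_x'$ at $-\infty$ is at least $\beta_x/2\pi$, and therefore
$m_x'\geq\beta_x/2\pi$ on the whole end.

Let $\zeta$ be a smooth function with compact support, equal to $1$ outside
the ends, and a non-decreasing function of $s$ on each end. Then
$$ \int\varphi\,\Delta_{h_0}\zeta=-2\pi\sum_x\int m_x'\zeta'\,ds
   \leq-\sum_x\beta_x~, $$
where the sums are over all ends. We test (\ref{eq:curv}) against $\zeta$ and
let $\zeta$ increase to $1$. The result is
$\area(Z',h)\leq-2\pi\chi(Z'_0)-\sum_x\beta_x$. Each cone point over
$\Sigma_i$ contributes $2\pi-\alpha_i=\kappa_i$ to the right-hand side, which
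gives the statement.
\end{proof}

\paragraph{The collapsed pieces}

\begin{proof}[Proof of point (2) of lemma \ref{lm:compact}]
Fix a large $j$. Glue the collapsed pieces together along the necks which
separate two of them, and call {\bf regions} the connected subsurfaces
obtained. Since $W>0$, some piece is not collapsed. So each region has
non-empty boundary, and each of its boundary curves corresponds to a cusp of a
piece which is not collapsed. By (\ref{eq:noloss}) and proposition
\ref{pr:GB}, it is enough to show that each region $R$ satisfies
$$ A(R)+\sum_{x\subset\dr R}\beta_x\geq0~. $$

This is clear if $\chi(R)\leq0$. So let $R$ be a disk, with boundary $x$. If
the image of $x$ by $\rho$ is trivial, then $\beta_x=2\pi$ and the inequality
holds. Otherwise this image is a rotation about an axis $\ell$ over some
$\Sigma_i$, and $\beta_x=\alpha_i$. Since $\alpha_i+\kappa_i=2\pi$, we only
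have to find in $R$ a cone point over $\Sigma_i$.

Consider the piece of $R$ adjacent to $x$. By (\ref{eq:collapsed}), its
fundamental group is sent to a group of rotations about $\ell$. This piece is
planar, so $x$ is a product of loops around its cone points and its other
boundary curves. One of these loops has a non-trivial image. If it surrounds a
cone point, that point lies over $\Sigma_i$. If it is a boundary curve, it
bounds a disk made of fewer collapsed pieces, and we conclude by induction.
\end{proof}


\section{Spheres and sweep-outs}

\paragraph{Least areas}

Lemmas \ref{lm:harmonic} and \ref{lm:compact} combine as follows.

\begin{prop}\label{pr:width}
Let $f:S\to M$ be transverse to $\Sigma$.
\begin{enumerate}
\item $W(f)\leq\max(A(f),0)$.
\item If $S_n$ is hyperbolic and $\rho$ is injective, then $A(f)>0$.
\item For all $u_0,u_1\in\cE$, we have
  $\limsup_{\eta\to0}W_\eta(u_0,u_1)\leq\max(A(f),\area(u_0),\area(u_1))$.
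\end{enumerate}
\end{prop}

\begin{proof}
If $\rho$ is elementary, points (1) and (3) follow from lemma
\ref{lm:harmonic} (1), and the hypothesis of (2) cannot hold. Suppose that it
is not elementary. By (\ref{eq:W}) and lemma \ref{lm:harmonic} (2), there is a
sequence as in lemma \ref{lm:compact} with $W=W(f)$. This gives (1) and (2).

The upper limit in (3) is finite, because $g_\eta\leq g$. If it is larger than
the areas of $u_0$ and $u_1$, then it is positive. Lemma \ref{lm:harmonic} (2)
then provides a sequence as in lemma \ref{lm:compact} with this limit, which
is therefore at most $A(f)$.
\end{proof}

Point (1) of theorem \ref{tm:area} is contained in point (1) of this
proposition.

\begin{proof}[Proof of theorem \ref{tm:spheres} (1)]
The metric $g$ is bi-Lipschitz to a smooth metric on $M$. By the deformation
theorem \cite{FF}, a Lipschitz sphere of small enough area lifts to a
null-homologous cycle in the universal cover of $M$. By the Hurewicz theorem
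it is null-homotopic. So $W(f)>0$, and proposition \ref{pr:width} (1) gives
$\kappa(f)-4\pi=A(f)>0$.
\end{proof}

\begin{proof}[Proof of theorem \ref{tm:spheres} (2)]
Suppose that there is a counterexample, and choose one, $S$, with the fewest
points on $\Sigma$. Since $n\geq4$, the orbifold $S_n$ is hyperbolic. By
proposition \ref{pr:width} (2), $\rho$ is not injective.

The loop theorem for good orbifolds \cite[chapter 3]{BMP} says that a
two-sided 2-suborbifold which is not $\pi_1$-injective has a compressing disk.
Here this is an embedded disk $D$ with $D\cap S=\dr D$, meeting $\Sigma$ at
most once, such that each side of $\dr D$ in $S$ contains at least two points
of $\Sigma$. By the hypothesis on $S$, the disk $D$ does meet $\Sigma$, say in
$\Sigma_i$.

Surgery along $D$ yields two spheres $S'$ and $S''$. Each has at least three
points on $\Sigma$, and fewer than $S$. After removing $\Sigma$, each retracts
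on one side of $\dr D$ in $S\setminus\Sigma$, so it is $\pi_1$-injective in
$M\setminus\Sigma$. But
$$ \kappa(S')+\kappa(S'')=\kappa(S)+2\kappa_i<8\pi~. $$
So one of them is a smaller counterexample, a contradiction.
\end{proof}

\paragraph{Sweep-outs}

\begin{proof}[Proof of theorem \ref{tm:area} (2)]
Let $B$ be the ball. After an isotopy supported near $B$, the two spines are
disjoint from $B$. Choose successive leaves $S_0,\dots,S_N$, with exactly one
critical point of $\Sigma$ between any two consecutive ones, and such that $B$
and $\Sigma$ lie between $S_0$ and $S_N$. Call $f_k$ the inclusion of $S_k$,
and $\cE_k$ the corresponding space of equivariant maps. Let $a$ be any
positive number larger than all the $A(S_k)$. We have to show that
$a\geq2\pi(\cosh R-1)$.

\medskip\noindent{\it Multiplicities.}
Let $u\in\cE_k$. Consider the part of $M$ below $S_k$, and add to it the
3-chain in $M$ swept out by an equivariant homotopy from $\ft_k$ to $u$. The
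boundary of the sum is the surface defined by $u$. Let $\nu_u:B\to\Z$ be the
multiplicity of this sum, which is defined almost everywhere. It does not
depend on the homotopy. It is also unchanged if $S_k$ is moved by an isotopy
which preserves $\Sigma$.

By the Stokes formula, the total variation of $\nu_u$ in the interior of $B$
is at most the area of the part of $u$ lying over $B$. By proposition
\ref{pr:smooth} (2), this is at most $(1+o(1))\area_\eta(u)$. The $L^1$ norm
of $\nu_u-\nu_{u'}$ is at most the volume of the geodesic homotopy from $u$ to
$u'$, so $u\mapsto\nu_u$ is continuous from $\cE_k$ to $L^1(B)$.

By proposition \ref{pr:width} (1), each $\cE_k$ contains a map $u_k$ with
$\area(u_k)<a$. We choose $u_0$ and $u_N$ by shrinking $S_0$ and $S_N$ towards
the spines. Then $\nu_{u_0}=0$ and $\nu_{u_N}=1$.

\medskip\noindent{\it Crossing a critical point.}
Let $S_k$ and $S_l$ be consecutive leaves, named so that $S_l$ has two more
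points on $\Sigma$. We claim that there is a map $u_k'\in\cE_l$ with the same
area and the same multiplicity function as $u_k$.

Up to isotopy, $S_l$ is obtained from $S_k$ by a finger move: a small disk $D$
around a point $x\in S_k\setminus\Sigma$ is pushed along an arc from $x$ to a
point $q\in\Sigma$, until it meets $\Sigma$ twice. Lift this arc to $Y$, with
endpoints $\ft_k(\tilde x)$ and $\tilde q$. To any equivariant map $w$ for
$S_k$ we associate an equivariant map $w'$ for $S_l$, as follows.
\begin{itemize}
\item Outside $D$, it is $w$ composed with a smooth map which collapses $D$ to
  $x$ and is a diffeomorphism elsewhere.
\item On a smaller disk containing the two new cone points, it is constant,
  equal to $\tilde q$.
\item On the annulus in between, it runs along the geodesic from
  $w(\tilde x)$ to $\tilde q$, for a fixed metric $g_\eta$.
\end{itemize}
These rules are applied on adjacent lifts and extended by equivariance. This
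is consistent, because the holonomy of $\dr D$ is trivial and the holonomies
of the two new cone points fix $\tilde q$. With suitable parametrizations
$u_k'$ is smooth, and it has the same area as $u_k$.

Shrinking the finger and straightening the arc deforms $\ft_l$ to $\ft_k'$,
and sweeps out the finger only. We then apply the construction to the geodesic
homotopy from $\ft_k$ to $u_k$. The part of the resulting homotopy which lies
over $D$ has an image of measure zero. Hence $\nu_{u_k'}=\nu_{u_k}$, as
claimed.

\medskip\noindent{\it Conclusion.}
For small $\eta$, proposition \ref{pr:width} (3) gives a path from $u_k'$ to
$u_l$ in $\cE_l$ along which $\area_\eta<a$. We do this for all pairs of
consecutive leaves. The multiplicities form a continuous path in $L^1(B)$ from
$0$ to $1$, made of integer-valued functions of total variation at most
$(1+o(1))a$.

For one of these functions $\nu$, the set $\{\nu\geq1\}$ has half the volume
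of $B$. By the coarea formula its perimeter inside $B$ is at most
$(1+o(1))a$. But a subset of a hyperbolic ball with half the volume has
relative perimeter at least the area of the equatorial disk \cite{BCW}, which
is $2\pi(\cosh R-1)$. We finish by letting $\eta\to0$.
\end{proof}

Point (3) of theorem \ref{tm:spheres} is the case of genus zero, applied to
any small ball in $M\setminus\Sigma$.


\section{Doubles}

We need the following theorem of Bonahon and Otal \cite{BO}. Let $Q$ be a
compact 3-manifold whose interior has a complete hyperbolic metric, and let
$\Lambda$ be a weighted multicurve on $\dr Q$. Then $\Lambda$ is the bending
lamination of a non-fuchsian, geometrically finite metric if and only if:
\begin{itemize}
\item its weights are at most $\pi$;
\item it has positive intersection with the boundary of each essential annulus
  or M\"obius band;
\item its intersection with the boundary of each essential disk is larger than
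  $2\pi$.
\end{itemize}
The curves of weight $\pi$ correspond to the cusps of rank one.

\begin{proof}[Proof of theorem \ref{tm:doubles}]
{\bf (1) $\Rightarrow$ (2).} By a theorem of Kojima \cite{Koj}, the regular
part of a closed hyperbolic cone-manifold singular along a link has a complete
hyperbolic metric of finite volume.

Let $D$ be an essential disk, and let $S\subset M$ be its double. If $S$ does
not separate $M$, it is non-zero in homology. If it separates, then $D$ cuts
$Q$ into two parts $Q'$ and $Q''$. Since $\dr D$ is essential, each part has a
boundary component of positive genus, hence a positive first Betti number. The
fundamental groups of the two sides of $S$ map onto $\pi_1Q'$ and $\pi_1Q''$,
so neither side is simply connected. An embedded null-homotopic sphere bounds
a simply connected submanifold, so in both cases $S$ is not null-homotopic. By
theorem \ref{tm:spheres} (1),
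$$ \sum_i2w_i\,\#(\dr D\cap\Sigma_i)=\kappa(S)>4\pi~. $$

{\bf (2) $\Rightarrow$ (3).} By the usual consequence of Mostow--Prasad
rigidity for doubles, $Q\setminus\Sigma$ has a hyperbolic metric of finite
volume with totally geodesic boundary. So all components of $\dr Q$ have genus
at least $2$, and $\sum_i\pi\Sigma_i$ is the bending lamination of a
non-fuchsian, geometrically finite metric. The condition on annuli and
M\"obius bands depends only on the support, so it also holds for
$\sum_iw_i\Sigma_i$. The other two conditions hold by assumption. The theorem
of Bonahon and Otal gives a geometrically finite metric with this bending
lamination. It has no cusp, since $\dr Q$ contains no torus and all $w_i<\pi$.

{\bf (3) $\Rightarrow$ (1).} Take the double of the convex core.
\end{proof}

\paragraph{Sharpness}

Let $Q$ have compressible boundary, and let the weights $w_i$ satisfy the
conditions of theorem \ref{tm:doubles}. Let $D$ be an essential disk of least
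total weight, and call this weight $m$. By the theorem, the weights $tw_i$ are
realized for all $t\in(2\pi/m,1]$. As $t\to2\pi/m$, the curvature crossed by
the double of $D$ tends to $4\pi$.


\section{Remarks}

\paragraph{Angles larger than $2\pi$}

The hypothesis $\alpha_i\leq2\pi$ entered through propositions \ref{pr:band}
and \ref{pr:cone}. For arbitrary positive cone angles, the proofs of theorems
\ref{tm:spheres} and \ref{tm:area} go through with $\alpha_i$ replaced by
$\min(\alpha_i,2\pi)$ in the definitions of $\kappa_i$ and $\beta$.

\paragraph{Vertices}

It matters that $\Sigma$ is a link. In the double of a compact convex
polyhedron, a small sphere around a vertex is $\pi_1$-injective in the regular
part, but it crosses a total curvature less than $4\pi$. So point (2) of
theorem \ref{tm:spheres} fails for singular graphs. The reason is visible in
the proof of lemma \ref{lm:isop}, where the apex must be free to slide along a
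complete axis. We do not know whether points (1) and (3) hold for graphs.

\end{document}
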